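\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\I}{\mathbf 1}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\nd}{\nobreakdash-\hspace{0pt}}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[O'Sullivan's finiteness theorem]
{A short proof of O'Sullivan's finiteness theorem for algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the motive of a smooth projective variety $X$ is finite-dimensional in Kimura's sense.
O'Sullivan has proved that finitely many cycles on powers of $X$ then generate,
under intersection product and pullback and push forward along projections and diagonals,
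only a finite-dimensional space of cycles on each $X^n$,
and that these spaces have compatible finite filtrations whose first steps contain
all their numerically trivial elements.
A short proof is given.
It rests on Hilbert's basis theorem and on an identity which removes the contractions
from a cycle, at the cost of an external product with a fixed combination of diagonals.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, a smooth projective variety $X$ over $F$, and an adequate equivalence
relation $\sim$ on cycles with coefficients in $\Q$.
We do not assume that $X$ is connected or equidimensional.
Put
\[
A_n = CH(X^n)_\Q/{\sim}.
\]
Call $p:X^l \to X^m$ a \emph{coordinate morphism} if all of its $m$ components are
projections $X^l \to X$.
From finitely many elements of the $A_n$ one obtains infinitely many others by taking
intersection products and applying $p^*$ and $p_*$ for coordinate morphisms $p$.
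The intermediate steps may involve arbitrarily high powers of $X$, so it is not clear that
the cycles obtained on a given $X^n$ span a finite-dimensional space.

O'Sullivan \cite{OFin} has shown that they do if $X$ is a \emph{Kimura variety for $\sim$}.
This means that the motive of $X$ modulo $\sim$ can be written as $L_0 \oplus L_1$, where
an exterior power of $L_0$ and a symmetric power of $L_1$ vanish.
Abelian varieties are examples \cite{Kim}.
Our purpose is to give a short proof of his main result (\cite{OFin}, Theorem~1.1),
which we now state.
The grading is by codimension, and a filtration of a graded algebra $C$ is a chain of
graded ideals $C = C^0 \supset C^1 \supset \cdots$ satisfying $C^r.C^s \subset C^{r+s}$.

\begin{thm}[O'Sullivan]\label{t:fin}
Suppose that $X$ is a Kimura variety for $\sim$, and that finite sets $Z_n \subset A_n$
are given for $n \ge 0$, all but finitely many of them empty.
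Then one can find graded $\Q$\nd subalgebras $C_n \subset A_n$, with filtrations
$(C_n)^\bullet$, for which the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\item\label{i:pullpush}
$p^*((C_m)^r) \subset (C_l)^r$ and $p_*((C_l)^r) \subset (C_m)^r$ for each coordinate
morphism $p:X^l \to X^m$ and each $r \ge 0$.
\item\label{i:fin}
Each $C_n$ has finite dimension over $\Q$, and $Z_n \subset C_n$.
\item\label{i:nilp}
For each $n$, every numerically trivial element of $C_n$ belongs to $(C_n)^1$,
and $(C_n)^r$ vanishes once $r$ is large enough.
\end{enumerate}
\end{thm}

The theorem contains Kimura's result that numerically trivial self-correspondences of $X$
are nilpotent (\cite{Kim}, Proposition~7.5).
Neither that result nor its refinement by Andr\'e and Kahn (\cite{AndKah}, Proposition~9.1.14)
will be used.

The proof in \cite{OFin}, which is the only one known to us, constructs an algebra $R$
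with an action of a product $G$ of two general linear groups.
It identifies correspondences between powers of $X$ with homomorphisms of equivariant
$R$\nd modules, compatibly with composition, tensor products and symmetries.
The theorem is then deduced from the finiteness theorem for modules of covariants and an
equivariant form of Krull's intersection theorem.
Most of the work lies in the construction of $R$ and in the identification.

We dispense with both, and work directly with the ring $\bigoplus_n A_n$ under the
external product $\otimes$.
All the operations in Theorem~\ref{t:fin} are built from diagonals, external products,
permutations of the factors, and the contraction $c:A_{n+2} \to A_n$.
The main point is that $c$ can be eliminated.
There is a numerically non-trivial combination of diagonals $\omega \in A_{2q}$ such that,
with $\Delta$ the diagonal of $X$,
\[
c(x) \otimes \omega \ \in \ \Q[\fS_{n+2q}] \, (x \otimes \Delta^{\otimes (q-1)})
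\]
for every $n$ and every $x \in A_{n+2}$.
We may therefore form a finitely generated algebra $B$ using only external products and
permutations, and define $C_n$ by allowing powers of $\omega$ as denominators.
Hilbert's basis theorem applies to the numerators, and the denominators are removed
by intersecting with a cycle that pairs with $\omega$ to $1$.
Applied to the Rees algebra of the numerically trivial ideal of $B$, this argument gives
finiteness and nilpotence together.

Several of the ingredients are borrowed.
Taking a partial trace of a vanishing element of $\Q[\fS_m]$ is the method behind the
nilpotence theorems of \cite{Kim}, \cite{AndKah} and \cite{DelMaz1}, and goes back to the
trace identities of Procesi and Razmyslov.
Lemma~\ref{l:perm} is essentially known, and the use of the parity involution in its proof
is due to Deligne (see \cite{DelMaz2}, Remark~2.8).
Lemma~\ref{l:noeth} adapts Snowden's proof that bounded twisted commutative algebras are
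noetherian (\cite{SnoSeg}, \S 2), with a super vector space in place of a vector space
as in \cite{SnoSpec}.
Fractions with respect to a tensor product occur, for another purpose, in \cite{OHull},~\S 3.
The idea of filtering by the powers of the ideal corresponding to numerical equivalence
is taken from \cite{OFin}, and the removal of denominators is modelled on Hilbert's use of
Cayley's $\Omega$\nd process \cite{Hil}.
What seems to be new is the elimination of $c$ by inverting $\omega$,
and the resulting proof.

Section~\ref{s:Kimvar} extracts what is needed from the hypothesis on $X$.
The cycle $\omega$ is constructed in Section~\ref{s:contr}, and the noetherian property is
established in Section~\ref{s:tca}.
The theorem is proved in Section~\ref{s:finproof}.

\section{Kimura varieties}\label{s:Kimvar}

We exclude the trivial cases where $X$ is empty or every cycle is equivalent to $0$.
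Then $A_0 = \Q$, and $\sim$ is at least as fine as numerical equivalence.
The external product of $x \in A_m$ and $y \in A_n$ is written $x \otimes y \in A_{m+n}$.
It is numerically trivial if $x$ or $y$ is.
An element $\sigma$ of $\fS_n$ acts on $X^n$ by moving the $i$th coordinate to the place
$\sigma(i)$, and on $A_n$ by push forward.
We refer to $\sigma x$ as a \emph{permutation of $x$}.

Let $L = h(X)$ be the motive of $X$ in the category $\sM_\sim(F)$ of ungraded motives,
where correspondences of all degrees are allowed as morphisms.
This is a pseudo-abelian rigid $\Q$\nd linear symmetric monoidal category, in which
\[
\Hom(L^{\otimes m},L^{\otimes n}) = A_{m+n}.
\]
For endomorphisms $f$ and $f'$ of $L^{\otimes m}$, the trace $\tr(f \circ f')$ is the
intersection number of $f$ with the transpose of $f'$.
The symmetries define a homomorphism of algebras
\[
\gamma_m:\Q[\fS_m] \to \End(L^{\otimes m}) = A_{2m},
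\]
which sends $\sigma$ to the class of its graph.

From here to the end of Section~\ref{s:finproof}, $X$ is a Kimura variety for $\sim$.
Thus $L = L_0 \oplus L_1$ with $\bigwedge^{l_0+1} L_0 = 0$ and $S^{l_1+1} L_1 = 0$,
and we take $l_0,l_1 \ge 0$ as small as possible.
(Such a decomposition of the graded motive of $X$ gives one of $L$.)
Let $U = U_0 \oplus U_1$ be a super vector space over $\Q$ whose even part $U_0$ has
dimension $l_0$ and whose odd part $U_1$ has dimension $l_1$.
The group $\fS_m$ acts on $U^{\otimes m}$ with the usual rule of signs.

We need three standard facts.
For a partition $\lambda$ of $m$, write $e_\lambda$ for the corresponding minimal central
idempotent of $\Q[\fS_m]$, and $S_\lambda M$ for the image on $M^{\otimes m}$ of a Young
symmetriser of shape $\lambda$.
Thus $S_\lambda M = 0$ if and only if $e_\lambda$ acts as $0$ on $M^{\otimes m}$.
First, for an ordinary vector space $V$, we have $S_\lambda V \ne 0$ when $\lambda$ has at most
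$\dim V$ rows (\cite{FulHar}, Theorem~6.3).
Second, in any pseudo-abelian $\Q$\nd linear symmetric monoidal category,
\begin{equation}\label{e:LR}
S_\lambda(M \oplus M') \simeq
\bigoplus_{\mu,\nu} (S_\mu M \otimes S_\nu M')^{\oplus [\lambda:\mu,\nu]},
\end{equation}
where the $[\lambda:\mu,\nu]$ are the Littlewood--Richardson coefficients (\cite{Del},~1.8).
Third, for $g$ in $\End(L)$ and $\sigma$ in $\fS_m$ with cycles of lengths $k_1,\dots,k_s$,
we have (\cite{AndKah},~7.2)
\begin{equation}\label{e:trace}
\tr(\gamma_m(\sigma) \circ g^{\otimes m}) = \tr(g^{k_1}) \cdots \tr(g^{k_s}).
\end{equation}

\begin{lem}\label{l:perm}
For $u$ in $\Q[\fS_m]$, the following are equivalent:
\begin{enumerate}
\item\label{i:U}
$u$ annihilates $U^{\otimes m}$;
\item\label{i:zero}
$\gamma_m(u) = 0$;
\item\label{i:num}
$\gamma_m(u)$ is numerically trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Each condition defines a two-sided ideal of the semisimple algebra $\Q[\fS_m]$,
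so we may take $u = e_\lambda$.
Clearly \ref{i:zero} implies \ref{i:num}.

Suppose that \ref{i:zero} fails, so that $S_\lambda L \ne 0$.
By \eqref{e:LR} there are $\mu$ and $\nu$ with $[\lambda:\mu,\nu] > 0$,
$S_\mu L_0 \ne 0$ and $S_\nu L_1 \ne 0$.
A Young symmetriser has as factors the antisymmetriser of its first column and the
symmetriser of its first row.
Hence $\mu$ has at most $l_0$ rows and $\nu$ has at most $l_1$ columns.
Then $S_\mu U_0 \ne 0$, and also $S_\nu U_1 \ne 0$, because on an odd space the rule of signs
interchanges rows and columns.
By \eqref{e:LR} again, $S_\lambda U \ne 0$.
Thus \ref{i:U} implies \ref{i:zero}.

For the remaining implication we first compute $d_i = \tr(1_{L_i})$.
Let $a_r$ be the endomorphism $\sum_{\sigma \in \fS_r} \sgn(\sigma)\sigma$ of $L_0^{\otimes r}$.
The partial trace over the last factor sends $\sigma \in \fS_{r+1}$ to $d_0\sigma$ if
$\sigma$ lies in $\fS_r$, and otherwise to the permutation, of opposite sign, obtained
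by deleting $r+1$ from its cycle.
It therefore sends $a_{r+1}$ to $(d_0 - r)a_r$.
As $a_{l_0+1} = 0$ and $a_{l_0} \ne 0$, we get $d_0 = l_0$.
The same computation without signs gives $d_1 = -l_1$.

Now let $g$ act as $1$ on $L_0$ and as $-1$ on $L_1$.
Then $\tr(g^k) = l_0 + (-1)^{k-1}l_1$, which is the ordinary trace of a $k$\nd cycle on the
vector space underlying $U^{\otimes k}$.
By \eqref{e:trace} and linearity, $\tr(\gamma_m(u) \circ g^{\otimes m})$ is thus the ordinary
trace of $u$ on $U^{\otimes m}$.
For $u = e_\lambda$ this is $\dim_\Q (e_\lambda U^{\otimes m})$.
Hence \ref{i:num} implies \ref{i:U}.
\end{proof}

\section{Contractions}\label{s:contr}

For $k \ge 1$ let $\delta_k \in A_k$ be the class of the small diagonal of $X^k$,
so that $\delta_1 = 1$ and $\delta_2 = \Delta$.
Define the \emph{contraction}
\[
c:A_{n+2} \to A_n
\]
by pulling back to the locus $X \times X^n$ where the first two coordinates agree and then
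pushing forward to $X^n$.
We have $c(x \otimes y) = c(x) \otimes y$ for $x$ in $A_{n+2}$.
Any other pair of factors can be contracted by first applying a permutation.

\begin{lem}\label{l:ops}
For a coordinate morphism $p:X^l \to X^m$, both $p^*$ and $p_*$ are composites of
permutations, contractions, and the maps $- \otimes \delta_1$ and $- \otimes \delta_3$.
\end{lem}

\begin{proof}
The class $\Gamma$ of the graph of $p$ is a permutation of some
$\delta_{k_1} \otimes \dots \otimes \delta_{k_l}$.
We obtain $p_*(x)$ from $x \otimes \Gamma$ by contracting $l$ pairs of factors,
and $p^*(y)$ from $y \otimes \Gamma$ by contracting $m$ pairs.
Finally, $\delta_{k+1}$ is obtained from $\delta_k \otimes \delta_3$ by contracting a factor of
$X^k$ with a factor of $X^3$.
\end{proof}

\begin{lem}\label{l:omega}
There exist an integer $q \ge 1$ and a cycle $\omega$ in $A_{2q}$ such that:
\begin{enumerate}
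\item\label{i:omdiag}
$\omega$ is a linear combination of permutations of $\Delta^{\otimes q}$;
\item\label{i:omnum}
$\omega$ is not numerically trivial;
\item\label{i:omcontr}
for every $n$ and every $x$ in $A_{n+2}$, the cycle $c(x) \otimes \omega$ is a linear combination
of permutations of $x \otimes \Delta^{\otimes (q-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\gamma_1$ is injective because $L \ne 0$.
When $m! > (l_0+l_1)^{2m}$, some $u \ne 0$ annihilates $U^{\otimes m}$, so that $\gamma_m$
is not injective by Lemma~\ref{l:perm}.
Choose $q \ge 1$ with $\gamma_q$ injective and $\gamma_{q+1}$ not injective, and let
$u = \sum u_\sigma \sigma$ be a non-zero element of the kernel of $\gamma_{q+1}$.
After multiplying $u$ by an element of $\fS_{q+1}$, we may assume that the identity has a
non-zero coefficient.
Regard $\fS_q$ as the stabiliser of $q+1$, and put
\[
\omega = \sum_{\sigma \in \fS_q} u_\sigma \gamma_q(\sigma).
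\]
Then \ref{i:omdiag} is clear.
Since $\gamma_q$ is injective, $\omega \ne 0$, and \ref{i:omnum} follows by Lemma~\ref{l:perm}.

Let $x$ be in $A_{n+2}$.
Write the points of $X^n \times X^{q+1} \times X^{q+1}$ as $(z,a,b)$.
Define a linear map
\[
P:A_{2q+2} \to A_{n+2q}
\]
by pulling back along $(z,a,b) \mapsto (a,b)$, intersecting with the pullback of $x$ along
$(z,a,b) \mapsto (a_{q+1},b_{q+1},z)$, and pushing forward along the projection that forgets
$a_{q+1}$ and $b_{q+1}$.
By the projection formula, $P(\gamma_{q+1}(\sigma))$ is obtained by pulling $x$ back to the
subvariety $W_\sigma$ with equations
\[
b_{\sigma(k)} = a_k \qquad (1 \le k \le q+1)
\]
and pushing forward to $X^{n+2q}$.

If $\sigma$ lies in $\fS_q$, the last equation is $b_{q+1} = a_{q+1}$ and the others define the
graph of $\sigma$ on $X^q$.
In this case $P(\gamma_{q+1}(\sigma)) = c(x) \otimes \gamma_q(\sigma)$.

Otherwise $i = \sigma^{-1}(q+1)$ and $j = \sigma(q+1)$ are at most $q$, and on $W_\sigma$ we have
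$a_{q+1} = b_j$ and $b_{q+1} = a_i$.
Thus $W_\sigma$ maps isomorphically onto the subvariety of $X^{n+2q}$ defined by the other
$q-1$ equations.
These involve disjoint pairs of coordinates, and do not involve $b_j$, $a_i$ or $z$.
In this case $P(\gamma_{q+1}(\sigma))$ is a permutation of $x \otimes \Delta^{\otimes (q-1)}$,
with $x$ placed at $(b_j,a_i,z)$.

Applying $P$ to the equation $\gamma_{q+1}(u) = 0$ now gives \ref{i:omcontr}.
\end{proof}

For example if $L_1 = 0$, then $q = l_0$ and $\omega$ is a multiple of the projector onto
$\bigwedge^q L$.
The identity \ref{i:omcontr} then corresponds to the fact that an endomorphism of a vector space,
acting as a derivation on the top exterior power, is multiplication by its trace.

\section{Twisted commutative algebras}\label{s:tca}

Let $t$ be an indeterminate.
Extend the external product and the permutations $\Q[t]$\nd linearly to the spaces
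$A_n[t] = A_n \otimes_\Q \Q[t]$.
By a \emph{twisted algebra} we shall mean a $\Q$\nd subalgebra $T = \bigoplus_n T_n$ of
$\bigoplus_n A_n[t]$, for the product $\otimes$, in which $T_n$ is an $\fS_n$\nd stable
subspace of $A_n[t]$.
Elements of $T$ are always understood to lie in a single $T_n$.
A set $\Sigma$ \emph{generates} $T$ if $T$ is spanned over $\Q$ by the permutations of
external products of elements of $\Sigma$, the empty product included.

\begin{lem}\label{l:noeth}
Let $T$ be a finitely generated twisted algebra, $n \ge 0$ an integer, and $Y$ a subset of
$\bigcup_{j \ge 0} T_{n+j}$.
Then $Y$ has a finite subset $Y_0$ such that each element of $Y$ is a sum of terms
\begin{equation}\label{e:terms}
\sigma(y \otimes b),
\end{equation}
where $y \in Y_0$, $b \in T$, and the permutation $\sigma$ fixes each of $1,\dots,n$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finite generating set.
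With $\fS_j$ acting on $T_{n+j}$ through the last $j$ places, form the sum of spaces of coinvariants
\[
\Phi_n = \bigoplus_{j \ge 0} (T_{n+j} \otimes_\Q U^{\otimes j})_{\fS_j},
\]
and write $[x,v]$ for the class defined by $x \in T_{n+j}$ and $v \in U^{\otimes j}$.
The rule
\[
[x,v][y,w] = [x \otimes y,v \otimes w]
\]
makes $\Phi_0$ a $\Q$\nd algebra and $\Phi_n$ a right $\Phi_0$\nd module.

Since $[\sigma x,v] = [x,\sigma^{-1}v]$, the algebra $\Phi_0$ is generated by the finitely many
$[x,v]$ with $x$ in $\Sigma$ and $v$ a tensor product of vectors from a fixed homogeneous
basis of $U$.
Interchanging two blocks of places shows that two such generators $[x,v]$ and $[y,w]$
anticommute if $v$ and $w$ are both odd, and commute otherwise.
Hence $\Phi_0$ is a quotient of the tensor product of a polynomial algebra and an exterior
algebra, each on finitely many generators.
By Hilbert's basis theorem it is right noetherian.

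Consider next an element of $T_{n+j}$ which is a permutation of a product of generators.
At most $n$ of these generators occupy any of the first $n$ places, and an element of $\fS_j$
moves all the others to the right.
The result has the form $x \otimes b$, where $b$ lies in $T$ and $x \in T_{n+j'}$ is a permutation
of a product of at most $n$ generators.
There are only finitely many such $x$.
Thus the $\Phi_0$\nd module $\Phi_n$ is finitely generated, and so noetherian.

The submodule of $\Phi_n$ generated by all $[y,v]$ with $y$ in $Y$ is therefore generated by those
with $y$ in some finite set $Y_0 \subset Y$.
Let $M_j$ be the $\fS_j$\nd submodule of $T_{n+j}$ consisting of the sums of terms \eqref{e:terms}.
Given $y$ in $Y \cap T_{n+j}$, let $N$ be the $\fS_j$\nd submodule of $T_{n+j}/M_j$ generated
by the image of $y$.
Every $[y,v]$ lies in the image of $M_j \otimes_\Q U^{\otimes j}$.
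Since taking coinvariants is exact, it follows that
\[
(N \otimes_\Q U^{\otimes j})_{\fS_j} = 0.
\]
Representations of $\fS_j$ are self-dual, so no irreducible constituent of $N$ occurs in
$U^{\otimes j}$.
On the other hand $e_\lambda$ acts on $A_{n+j} = \Hom(\I,L^{\otimes n} \otimes L^{\otimes j})$ by
composition with $1 \otimes \gamma_j(e_\lambda)$.
By Lemma~\ref{l:perm}, any $e_\lambda$ which annihilates $U^{\otimes j}$ thus annihilates
$A_{n+j}[t]$ and its subquotient $N$.
Hence $N = 0$, and $y$ lies in $M_j$.
\end{proof}

\section{Proof of Theorem~\ref{t:fin}}\label{s:finproof}

To allow for components of different dimensions, we use an auxiliary grading of $A_n$:
cycles of codimension $i$ on a $d$\nd dimensional connected component of $X^n$ are given
the \emph{weight} $2i-d$.
Weights are preserved by permutations and add under external products, and the weight components
of a numerically trivial cycle are numerically trivial.
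Fix $q$ and $\omega$ as in Lemma~\ref{l:omega}.
Since $\Delta$ has weight $0$, so has $\omega$.

Let $\Sigma$ be the finite set consisting of the classes of the connected components of $X$ and
the weight components of $\Delta$, of $\delta_3$, and of the elements of the $Z_n$.
Let $B \subset \bigoplus_n A_n$ be the twisted algebra generated by $\Sigma$.
It contains $\delta_1$, $\Delta$, $\delta_3$, $\omega$ and the $Z_n$.
Write $I$ for the span of the numerically trivial elements of $B$, and $I^r$ for the span of the
permutations of the cycles
\[
y_1 \otimes \dots \otimes y_r \otimes b \qquad (y_i \in I, \ b \in B).
\]
Then $B = I^0 \supset I = I^1 \supset I^2 \supset \cdots$ and $I^r \otimes I^s \subset I^{r+s}$.
Each $I^r$ is stable under permutations and graded by weight.
Define
\begin{equation}\label{e:Cdef}
(C_n)^r = \{ x \in A_n \mid x \otimes \omega^{\otimes k} \in I^r \text{ for some } k \ge 0 \},
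\qquad C_n = (C_n)^0.
\end{equation}
Since $\omega$ lies in $B$, the condition persists when $k$ is increased.
The $(C_n)^r$ thus form a descending chain of subspaces of $A_n$, and
$Z_n \subset B_n \subset C_n$.

It is immediate from \eqref{e:Cdef} that $(C_n)^r$ is stable under permutations and that
\begin{equation}\label{e:Ctens}
(C_m)^r \otimes (C_n)^s \subset (C_{m+n})^{r+s}.
\end{equation}
Suppose that $x \in A_{n+2}$ and $x \otimes \omega^{\otimes k} \in I^r$.
By Lemma~\ref{l:omega}~\ref{i:omcontr}, the cycle
\[
c(x) \otimes \omega^{\otimes (k+1)} = c(x \otimes \omega^{\otimes k}) \otimes \omega
\]
is a linear combination of permutations of
$x \otimes \omega^{\otimes k} \otimes \Delta^{\otimes (q-1)}$, and so lies in $I^r$.
Hence $c$ sends $(C_{n+2})^r$ into $(C_n)^r$.
By Lemma~\ref{l:ops}, this proves \ref{i:pullpush}.

The intersection product of $x$ and $y$ in $A_n$ is the pullback of $x \otimes y$ along the
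diagonal $X^n \to X^{2n}$, which is a coordinate morphism, and the identity of $A_n$ is
$\delta_1^{\otimes n}$.
By \ref{i:pullpush} and \eqref{e:Ctens}, $C_n$ is therefore a subalgebra, and the $(C_n)^r$ are
ideals with $(C_n)^r.(C_n)^s \subset (C_n)^{r+s}$.
They are graded by weight, because the $I^r$ are and $\omega$ has weight $0$.
Further $C_n$ contains the classes of the products of $n$ connected components of $X$.
These products partition $X^n$ and are equidimensional, so that on each of them the weight
determines the codimension.
It follows that the $(C_n)^r$ are graded by codimension.

If $x \in C_n$ is numerically trivial, then for large $k$ the cycle $x \otimes \omega^{\otimes k}$
is a numerically trivial element of $B$.
Thus $x$ lies in $(C_n)^1$.

It remains to show, for a fixed $n$, that $C_n$ is finite-dimensional and that $(C_n)^r = 0$
for large $r$.
Consider the twisted algebra
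\[
T = \bigoplus_{r \ge 0} I^r t^r.
\]
By Lemma~\ref{l:noeth}, applied to $B$ with no places fixed, there is a finite subset $\Sigma'$
of $I$ such that $I$ is spanned by the permutations of the $y \otimes b$ with $y \in \Sigma'$
and $b \in B$.
Hence $T$ is generated by the finite set $\Sigma \cup \Sigma' t$.
We may thus apply Lemma~\ref{l:noeth} to $T$, the integer $n$, and the set
\[
Y = \{ (x \otimes \omega^{\otimes k})t^r \mid
x \in A_n, \ k,r \ge 0, \ x \otimes \omega^{\otimes k} \in I^r \}.
\]
Write the elements of the resulting finite set $Y_0$ as
$(x_i \otimes \omega^{\otimes k_i})t^{r_i}$, with $x_i$ in $A_n$.

Let $x$ be an element of $(C_n)^r$, and choose $k$ with $x \otimes \omega^{\otimes k}$ in $I^r$.
Express $(x \otimes \omega^{\otimes k})t^r$ as a sum of terms \eqref{e:terms}, and take the
coefficient of $t^r$.
Since the permutations fix the first $n$ places, we obtain
\begin{equation}\label{e:numerators}
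x \otimes \omega^{\otimes k} = \sum_{r_i \le r} x_i \otimes b_i,
\qquad b_i \in I^{r-r_i} \cap A_{2qk}.
\end{equation}
By Lemma~\ref{l:omega}~\ref{i:omnum} there is an $\omega'$ in $A_{2q}$ with
$\deg(\omega.\omega') = 1$.
Intersecting \eqref{e:numerators} with the pullback of $\omega'^{\otimes k}$ from $X^{2qk}$ and
pushing forward to $X^n$ gives
\[
x = \sum_{r_i \le r} \deg(b_i.\omega'^{\otimes k}) \, x_i.
\]
When $r_i < r$, the cycle $b_i$ is numerically trivial and contributes nothing.
Therefore $(C_n)^r$ is spanned by those $x_i$ for which $r_i = r$.
Taking $r = 0$ shows that $C_n$ is finite-dimensional, and $(C_n)^r = 0$ as soon as $r$ exceeds
every $r_i$.
This completes the proof of \ref{i:fin} and \ref{i:nilp}.
\qed

\section{Concluding remarks}

The proof shows exactly which varieties have the property in Theorem~\ref{t:fin}.
For an arbitrary smooth projective $X$, the conclusion of the theorem holds for all choices of
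the $Z_n$ if and only if
\begin{equation}\label{e:crit}
\text{for every $m$, every numerically trivial element of $\gamma_m(\Q[\fS_m])$ is $0$.}
\end{equation}
Indeed the hypothesis on $X$ entered only through \eqref{e:crit} and the existence of a
finite-dimensional super vector space $U$ for which \ref{i:U} of Lemma~\ref{l:perm} implies
\ref{i:zero}.
Given \eqref{e:crit}, take for $\dim U_0$ and $\dim U_1$ the sums of the even and of the odd
$\ell$\nd adic Betti numbers of $X$, with $\ell$ invertible in $F$.
If $u$ annihilates $U^{\otimes m}$, then by the K\"unneth formula the corresponding combination
of graphs is homologically trivial, so that $\gamma_m(u)$ is numerically trivial and hence $0$.
Conversely suppose that the conclusion of Theorem~\ref{t:fin} holds.
The $u$ with $\gamma_m(u)$ numerically trivial form an ideal generated by an idempotent $e$,
and $\gamma_m(e)$ lies in $(C_{2m})^1$ by \ref{i:pullpush} and \ref{i:nilp}.
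Composition of correspondences is built from the operations of the theorem.
Thus $\gamma_m(e)$, which is its own $r$th power under composition, lies in every $(C_{2m})^r$,
and is $0$.

The paper \cite{OFin} also contains a second result, its Theorem~1.2, on generators for the cycles
modulo numerical equivalence on the powers of a Kimura variety.
That result plays no part in Theorem~\ref{t:fin}, and we have not given a new proof of it.

\end{document}
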